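\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{es}{Exponential Sum Result}
\theoremstyle{remark}
\newtheorem*{xremark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[Maxima of exponential sums with random multiplicative coefficients]{Maxima of exponential sums with random multiplicative coefficients: tails, moments and a transition at degree four}
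\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Steinhaus or Rademacher random multiplicative function, with $\sigma^2=1$ or $6/\pi^2$ respectively. Let $M_d(N)$ be the maximum of $N^{-1/2}|\sum_{n\le N}f(n)\e(g(n))|$ over real polynomials $g$ of degree at most $d$. We prove that, almost surely,
\[ M_d(N)^2=\begin{cases}\sigma^2\frac{d(d+1)}2\log N+O(\log\log N)&\text{if } d\le3,\\[2pt] (\log N)^{d^2/(2d+4)+o(1)}&\text{if } d\ge4.\end{cases} \]
Thus the Salem--Zygmund law holds exactly when $d\le3$. For linear phases, we show that $M_1(N)>(1+\eps)\sigma\sqrt{\log N}$ with probability $(\log N)^{-1+o(1)}$, and we find the order of magnitude of every positive moment of $M_1(N)$. The $s$-th moment is asymptotic to $(\sigma^2\log N)^{s/2}$ if and only if $s<3+\sqrt5$ in the Steinhaus case, and $s<4$ in the Rademacher case.
\end{abstract}
\maketitle

\section{Introduction}
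\subsection{Background}
A trigonometric polynomial whose $N$ coefficients are independent random signs almost surely has maximum of order $\sqrt{N\log N}$. This is a theorem of Salem and Zygmund~\cite{SZ}, and Hal\'asz~\cite{Hal} showed that the ratio tends to $1$. We study how much of this law survives when the coefficients are multiplicative.

Let $(f(p))_{p\text{ prime}}$ be independent. In the \emph{Steinhaus} case they are uniform on the unit circle and $f$ is completely multiplicative. In the \emph{Rademacher} case they are uniform on $\{\pm1\}$ and $f$ is multiplicative and supported on squarefree integers. We put $\sigma^2=1$ and $\sigma^2=6/\pi^2$ respectively. With $\e(x)=e^{2\pi ix}$ and $d\ge1$ fixed, let
\[ M_d(N)=\max_{\theta_1,\dots,\theta_d\in[0,1]}\frac1{\sqrt N}\Bigl|\sum_{n\le N}f(n)\e(\theta_1n+\dots+\theta_dn^d)\Bigr|. \]

Benatar, Nishry and Rodgers~\cite{BNR} placed $M_1(N)$ between $(\log N/\log\log N)^{1/6}$ and $\exp(3\sqrt{\log N\log\log N})$ with probability $1-o(1)$. Hardy~\cite{Har} raised the lower bound to $c\sqrt{\log N}$. For Steinhaus $f$ he also bounded the contribution of the integers with a prime factor at least $N^{0.8}$ by $(\log N)^{7/4+\eps}$. Zhu and Zhang~\cite{ZZ} have since proved that $M_1(N)^2=\log N+O(\log\log N)$ almost surely in the Steinhaus case. They report that Koide has independently announced the asymptotic, together with a limit law. For a single phase of higher degree satisfying a Diophantine condition, Wang~\cite{Wan} proved a central limit theorem.

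Our first theorem contains the estimate of Zhu and Zhang, covers both models, and identifies the degrees for which such an estimate is true. Throughout, we write
\[ \kappa=\frac{d(d+1)}2,\qquad D=\max\Bigl\{2,\frac{d+2}2\Bigr\},\qquad \beta=\frac{(D-1)^2}{D}. \]
So $\beta=\frac12,\frac12,\frac9{10}$ for $d=1,2,3$, whereas $\beta=d^2/(2d+4)>1$ for $d\ge4$.

\begin{theorem}\label{T:as}
Let $f$ be a Steinhaus or Rademacher random multiplicative function. Almost surely, as $N\to\infty$,
\[ M_d(N)^2=\sigma^2\kappa\log N+O(\log\log N)\quad(d\le3),\qquad M_d(N)^2=(\log N)^{\beta+o(1)}\quad(d\ge4). \]
\end{theorem}

The next two theorems go beyond the typical size, and give new information already for $d=1$. The first finds the probability with which the upper bound fails. For $\alpha\ge\beta/2$, put
\[ J(\alpha)=\begin{cases}2D\alpha-(D-1)^2&\text{if }\alpha\le D-1,\\ \alpha^2+2\alpha&\text{if }\alpha\ge D-1.\end{cases} \]

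\begin{theorem}\label{T:tail}
In both models, for $d\le3$ and fixed $B>\sigma\sqrt\kappa$,
\[ \p\bigl(M_d(N)>B\sqrt{\log N}\bigr)=\begin{cases}(\log N)^{-1+o(1)}&\text{if }d=1,2,\\ (\log N)^{-1/4+o(1)}&\text{if }d=3.\end{cases} \]
In the Steinhaus case, for every $d$ and fixed $\alpha>\frac12\max\{1,\beta\}$,
\[ \p\bigl(M_d(N)>(\log N)^\alpha\bigr)=(\log N)^{-J(\alpha)+o(1)}. \]
\end{theorem}

Let $\mu(k)=0$ for $k\le1$. For $k\ge1$, let $\mu(k)=(k-1)^2$ in the Steinhaus case and $\mu(k)=\max\{(k-1)^2,k(2k-3)\}$ in the Rademacher case. Harper~\cite{H2} showed, in particular, that
\begin{equation}\label{e:harper}
\E\Bigl|\sum_{n\le N}f(n)\Bigr|^{2k}\asymp N^k(\log N)^{\mu(k)}\qquad\text{for fixed }k\ge2.
\end{equation}

\begin{theorem}\label{T:mom}
Fix a real number $k>0$. If $d\le3$ then
\[ \E M_d(N)^{2k}\asymp(\log N)^{\max\{k,\mu(k)\}}, \]
and $\E M_d(N)^{2k}\sim(\sigma^2\kappa\log N)^k$ if and only if $2k<3+\sqrt5$ in the Steinhaus case, or $2k<4$ in the Rademacher case. If $d\ge4$ then $\E M_d(N)^{2k}\asymp(\log N)^{\mu(k)}$ when $\mu(k)>\beta k$, and $\E M_d(N)^{2k}=(\log N)^{\beta k+o(1)}$ otherwise.
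\end{theorem}

\begin{xremark}
All the exponents above are exact, but we do not determine the factors $(\log N)^{o(1)}$. In particular, it remains open whether $M_d(N)$ typically has order exactly $(\log N)^{\beta/2}$ when $d\ge4$.
\end{xremark}

\subsection{Heuristic discussion}
The coefficient $\theta_j$ matters on the scale $N^{-j}$, so there are about $N^\kappa$ essentially different sums. If they were independent complex Gaussians, the largest would be about $\sigma\sqrt{\kappa\log N}$.

Dirichlet characters compete with this. The sum $N^{-1/2}|\sum_{n\le N}f(n)\chi(n)|$ exceeds $(\log N)^a$ with probability roughly $(\log N)^{-a^2-2a}$. Among $(\log N)^\nu$ characters, the largest value should therefore be $(\log N)^{\sqrt{1+\nu}-1}$. The same square root governs the zeta function on intervals of logarithmic length~\cite{AOR}. By Postnikov's formula, a character modulo $r^{d+1}$ is a polynomial phase of degree at most $d$ on each reduced class modulo the prime $r$. Passing from $\chi$ to a phase thus costs only a factor $r$. For a character modulo $r$, Gauss sums do the same at cost $\sqrt r$. Altogether about $\rho^{2D}$ characters are available at cost $\rho$, and
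\[ \max_{\nu\ge0}\Bigl(\sqrt{1+\nu}-1-\frac\nu{2D}\Bigr)=\frac\beta2 . \]
For $d\ge4$ this exceeds the Gaussian exponent $1/2$. For $d\le3$ the characters win only on rare events, and these events control the tail and the high moments.

\subsection{Outline of the proof of the lower bound}
We prove one lower bound for each of the two mechanisms. For phases far from rationals with small denominator, ordering the integers by their largest prime factor gives a martingale, as in~\cite{H1} and~\cite{ZZ}. We show that its conditional covariances concentrate, and apply the second moment method. For characters, we first find a large random Euler product. This forces a large conditional variance, and hence a large sum.

We now fix notation. Let $L=\log N$, let $\cL$ be the power of $2$ in $[L,2L)$, and let $\ell=\log\cL$. Put $\iota=\E f(p)^2$, which is $0$ in the Steinhaus case and $1$ in the Rademacher case. We write $P(n)$ and $P^-(n)$ for the largest and least prime factors of $n$, with $P(1)=1$. Further, $\|Z\|_A=(\E|Z|^A)^{1/A}$, and $\E_y$ denotes expectation conditional on $(f(p))_{p\le y}$. Implied constants may depend on $d$ and on parameters described as fixed. In Sections~\ref{s:cov}--\ref{s:gauss} and~\ref{s:minor}, however, the small constants $c>0$ and the constants implied in exponents depend only on $d$ unless indicated. For a function $w$, set
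\[ F(w)=\frac1{\sqrt N}\sum_{n\le N}f(n)w(n),\qquad |w|_2^2=\frac1N\sum_{n\le N}|w(n)|^2 . \]

\begin{lemma}\label{L:hyp}
For $k\in\N$ and any finite complex sequence $(a_n)$, we have $\|\sum a_nf(n)\|_{2k}^2\le\sum\tau_{2k}(n)|a_n|^2$. In particular, if $|w|\le1$ and $N$ is large then
\begin{equation}\label{e:crude}
\|F(w)\|_{2k}\le L^{2k^2}|w|_2^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from~\cite[Probability Result 2.3]{H2}. For the second, use Cauchy--Schwarz with the divisor bounds $\tau_r\tau_s\le\tau_{rs}$ and $\sum_{n\le x}\tau_r(n)\le x(1+\log x)^{r-1}$.
\end{proof}

The number of $y$-smooth integers up to $x$ satisfies (see~\cite[Chapter III.5]{Ten})
\begin{equation}\label{e:smooth}
\Psi(x,y)\ll x\exp\Bigl(-\frac{\log x}{2\log y}\Bigr)\qquad(x,y\ge2).
\end{equation}

A \emph{phase} is a polynomial $g(x)=\theta_1x+\dots+\theta_dx^d$ with $\theta_j\in\R/\Z$, and we write $g_m(x)=g(mx)$. With $\|\cdot\|$ the distance to the nearest integer, let
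\[ H_X(g)=\min_{q\in\N}\max\{q,X\|q\theta_1\|,\dots,X^d\|q\theta_d\|\}. \]
We call $H(g)=H_N(g)\le N^d$ the \emph{height} of $g$. A \emph{weight} is a function $w=\one_I\e(g)$, where $I\subseteq[1,N]$ is an interval, and its height is that of $g$.

\begin{es}\label{es:weyl}
Let $X\ge3$ and $0<\delta<1/2$, let $I\subseteq[1,X]$ be an interval, and let $g,h$ be phases. Let $C_0$ be large in terms of $d$.
\begin{enumerate}
\item If $|\sum_{n\in I}\e(g(n))|\ge\delta X$ then $H_X(g)\le\delta^{-O(1)}$.
\item Suppose that $X\ge\delta^{-C_0}$, and that $H_X(g_m-h)\le1/\delta$ for at least $\delta M$ positive integers $m\le M$. If $h=0$ or $M\ge\delta^{-C_0}$, then $H_{XM}(g)\le\delta^{-O(1)}$.
\item If $|\sum_{p\in I}\e(g(p))|\ge\delta X$ then $H_X(g)\le(\delta^{-1}\log X)^{O(1)}$.
\end{enumerate}
\end{es}
\begin{proof}
Part (i) is Weyl's inequality in the form~\cite[Lemma 3.1]{MS}.

In (ii), a single denominator $q\le1/\delta$ serves for $\delta^2M$ values of $m$. For these, $q\theta_jm^j$ lies in a fixed arc of length $2\delta^{-1}X^{-j}\le\delta^2/2$. If $M\ge\delta^{-C_0}$, the recurrence lemma of Green and Tao~\cite[Lemma 4.5]{GT} then gives $1\le q_j\le\delta^{-O(1)}$ with $\|q_jq\theta_j\|\le\delta^{-O(1)}(XM)^{-j}$, and we use the denominator $qq_1\cdots q_d$. Otherwise $h=0$, and we use $qm^d$.

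Part (iii) is Vinogradov's method. Since $H_X(g)\le X^d$, we may assume that $X$ is large and $\delta\ge X^{-c}$. Apply partial summation, Vaughan's identity with both parameters $X^{1/3}$, and Cauchy--Schwarz. This gives $M\ll X^{2/3}$ and intervals $I_m\subseteq[1,2X/M]$ with
\[ \sum_{m\le M}\Bigl|\sum_{n\in I_m}\e(g_m(n)-h(n))\Bigr|\ge(\delta/\log X)^{O(1)}X . \]
Here $h=0$ for a type I sum. For a type II sum, $h=g_{m'}$ for some $m'$, and $M\gg X^{1/3}$. Now apply (i) and (ii).
\end{proof}

Let $\cF^{(p)}(s,\chi)=\sum_{j\ge0}f(p^j)\chi(p^j)p^{-js}$ and $\cF_y=\prod_{p\le y}\cF^{(p)}$. When $\Re s>1/2$, these products converge in mean square to $\cF(s,\chi)=\sum_nf(n)\chi(n)n^{-s}$.

\begin{lemma}\label{L:euler}
Take boundedly many characters $\chi_i$, points $s_i$ with $\Re s_i\ge1/2$, and bounded real numbers $k_i$. With $z_i=\chi_i(p)p^{-s_i}$ and $Z=\sum k_iz_i$, we have
\[ \E\prod_i|\cF^{(p)}(s_i,\chi_i)|^{2k_i}=\exp\Bigl(|Z|^2+\iota\Re\Bigl(Z^2-\sum_ik_iz_i^2\Bigr)+O(p^{-3/2})\Bigr). \]
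\end{lemma}
\begin{proof}
The logarithm of the product is $2\Re(f(p)Z)\pm\Re(f(p)^2\sum k_iz_i^2)+O(p^{-3/2})$, with the minus sign in the Rademacher case. Expand the exponential and take expectations.
\end{proof}

\subsection{Outline of the proof of the upper bound}
The martingale handles all phases whose height exceeds a large power of $L$. For the rest, we condition on the small primes and average over residue classes, as in~\cite{Har}. Plancherel's theorem then leads to Euler products, as in~\cite{H2}. The conditional variance becomes a weighted average of $|\cF_y(\frac12+it,\chi)|^2$ over $\chi$ and $t$. The main point is that this average is small unless it is comparable to the contribution of one character and one unit interval of $t$. We can then take a union bound over these pairs, in place of the phases.

The size of the coefficients in the average comes from the following estimate. Let $\gamma$ be the multiplicative function with
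\[ \gamma(p)=p^{-1},\qquad\gamma(p^m)=p^{-2\max\{1,\,m/(d+1)\}}\quad(m\ge2), \]
and write $\gamma(\chi)$ for its value at the conductor of $\chi$.

\begin{es}\label{es:mixed}
Let $u\in\Z[x]$ have degree at most $d$, no constant term, and some coefficient coprime to $p$. For $m\ge1$ and any character $\chi$ modulo $p^m$,
\[ \Bigl|\frac1{\varphi(p^m)}\sum_{x\bmod p^m}\chi(x)\e\Bigl(\frac{u(x)}{p^m}\Bigr)\Bigr|^2\ll\gamma(p^m). \]
\end{es}
\begin{proof}
Cochrane and Zheng~\cite{CZ} proved that the normalised sum is $O_d(p^{-m/(d+1)})$. This suffices for $p\le d$, so let $p>d$. For $m=1$ use Weil's bound. For $m\ge2$, replace $x$ by $x(1+p^{m-1}v)$ and average over $v$ modulo $p$. Only those $x$ survive for which $xu'(x)$ takes one particular value modulo $p$. They lie in at most $d$ classes, so the normalised sum is also $O(1/p)$.
\end{proof}

We also use Shiu's theorem~\cite{Shi}. If $\lambda$ is multiplicative with $0\le\lambda\le\tau_K$, and if $(a,q)=1$ and $\max\{q^2,\sqrt x\}\le h\le x$, then
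\begin{equation}\label{e:shiu}
\sum_{\substack{x-h<n\le x\\ n\equiv a\bmod q}}\lambda(n)\ll_K\frac h{\varphi(q)\log x}\exp\Bigl(\sum_{p\le x}\frac{\lambda(p)}p\Bigr).
\end{equation}

\section{Lower Bound}
\subsection{Variance and covariance estimates}\label{s:cov}
Fix $A\ge10$, then a sufficiently large integer $k_0$, and then a sufficiently large $C$. Let $L^C\le Y\le N$, and let $w=\one_I\e(g)$ and $w'=\one_{I'}\e(h)$ be weights with $H(g)\ge Y$. Our conditional covariances will have the form
\begin{equation}\label{e:form}
\frac1N\sum_{m,m'}f(m)\overline{f(m')}\,\mathcal K(m,m'),\qquad \mathcal K(m,m')=\epsilon_{m,m'}\sum_{v}w(vm)\overline{w'(vm')} .
\end{equation}
Here the $\epsilon_{m,m'}$ are deterministic, of modulus at most $1$. The variable $v$ runs over all integers, or all primes, in a subinterval of $(Y,\infty)$ that may depend on $m,m'$. Call a reduced fraction $a/b$ \emph{resonant} if $\max\{a,b,H(g_a-h_b)\}\le Y^{1/(10\kappa)}$.

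\begin{lemma}\label{L:form}
\begin{enumerate}
\item At most one fraction is resonant. It is $1$ if $h=g$, and there is none if $h=-g$.
\item For every $k\in\N$, the part of~\eqref{e:form} with $m/m'$ not resonant has $2k$-norm at most $L^{O(k^2)}Y^{-c}$.
\item The part of~\eqref{e:form} with $m/m'=a/b$ has modulus at most $L^{-A-1}$, unless $\max\{a,b,H(g_a-h_b)\}\le L^{O(A)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $a/b\ne a'/b'$ are resonant, with the heights attained at denominators $q$ and $q'$. Eliminating the coefficients of $h$, the denominator $qq'\prod_{j\le d}|(ab')^j-(a'b)^j|$ shows that $H(g)\ll Y^{1/2}$, which is false. If $h=-g$, one resonant fraction gives the same contradiction through $q\prod_j(a^j+b^j)$. This proves (i).

Write $m=ta$ and $m'=tb$ with $(a,b)=1$. Then $f(m)\overline{f(m')}$ equals $f(a)\overline{f(b)}$ times a deterministic factor in $\{0,1\}$. Split into $O(L^2)$ ranges $U/2<\max\{a,b\}\le U$ and $T/2<t\le T$. In such a range $v\le X:=4N/(UT)$, so we may assume $X>Y$. We claim that, over the nonresonant terms of the range,
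\begin{equation}\label{e:mean}
\sum_{a,b,t}|\mathcal K(ta,tb)|\le Y^{-c}U^2TX .
\end{equation}
Suppose not, and let $\Delta$ denote quantities of size $Y^{O(c)}$. By Exponential Sum Result~\ref{es:weyl}(i) or (iii), at least $U^2T/\Delta$ triples have $H_X(g_{ta}-h_{tb})\le\Delta$. By part (ii) of that result in the variable $t$, at least $U^2/\Delta$ nonresonant pairs have $H_{4N/U}(g_a-h_b)\le\Delta$. If $U\le\Delta^{C_0}$ then $H(g_a-h_b)\le U^d\Delta$, so these pairs are resonant once $c$ is small. If $U>\Delta^{C_0}$, fix a popular $b$ and apply the same result in the variable $a$, to get $H(g)\le\Delta^{O(1)}<Y$. Both cases are impossible, proving~\eqref{e:mean}.

The range therefore contributes $\sum_{(a,b)=1}c_{a,b}f(a)\overline{f(b)}$, where $|c_{a,b}|\le4/U$ and $\sum|c_{a,b}|\le4UY^{-c}$. Colour the primes red or blue by independent fair coins. With probability $2^{-\omega(ab)}$, all primes of $a$ are red and all primes of $b$ are blue. For such pairs $ab$ determines $(a,b)$, and $f(a)\overline{f(b)}=f^*(ab)$, where $f^*$ is $f$ conjugated at the blue primes. Since $f^*$ has the same law as $f$, Lemma~\ref{L:hyp} and convexity give
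\[ \Bigl\|\sum c_{a,b}f(a)\overline{f(b)}\Bigr\|_{2k}^2\le\sum2^{\omega(ab)}\tau_{2k}(ab)|c_{a,b}|^2\le\sum_{a\le U}\tau_{4k}(a)^2\Bigl(\sum|c_{a,b}|^4\Bigr)^{1/2}. \]
This is at most $L^{O(k^2)}Y^{-c/2}$, proving (ii).

If the part in (iii) exceeds $L^{-A-1}$, then some range has $\sum_t|\mathcal K(ta,tb)|\gg L^{-A-2}UTX$. Hence $U\ll L^{A+2}$. The argument in the variable $t$ above, now with $\Delta=L^{O(A)}$, gives $H(g_a-h_b)\le L^{O(A)}$.
\end{proof}

\subsection{Approximating by a martingale}\label{s:mart}
Let $L^C\le R\le N^d$, and let $\cN$ be a set of at most $R^{O(1)}$ weights, each of height at least $R$. Put
\[ Y=\min\{R,\exp(L^{3/4})\},\qquad k=k_0\lceil\log R/\log Y\rceil . \]
Then $R^{1/k}\le Y^{1/k_0}$. Also $L^{k^2}\le Y^{k_0^2/C}$ if $Y=R$, while otherwise $k\ll L^{1/4}$ and $L^{k^2}=Y^{o(1)}$. Our choice of $k_0$ and $C$ therefore ensures that, for any $R^{O(1)}$ random variables $Z_i$,
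\begin{equation}\label{e:union}
\max_i\|Z_i\|_{2k}\le L^{O(k^2)}Y^{-c}\quad\Longrightarrow\quad\bigl\|\max_i|Z_i|\bigr\|_{2k}\le Y^{-c/2}.
\end{equation}
Define
\[ F^\sharp(w)=\sum_{p>Y}f(p)G_p(w),\qquad G_p(w)=\frac1{\sqrt N}\sum_{P(m)<p}f(m)w(pm). \]
The sum $\sum_{p>Y}G_p(w)\overline{G_p(w')}$ has the form~\eqref{e:form}. In the Rademacher case so does $\sum_{p>Y}G_p(w)G_p(w')$, with $h$ replaced by $-h$.

\begin{lemma}\label{L:mart}
We have $\bigl\|\max_{w\in\cN}|F(w)-F^\sharp(w)|\bigr\|_A\ll L^{-A}$.
\end{lemma}

The proof decouples the smooth numbers by a random colouring of the primes. Zhu and Zhang~\cite{ZZ} use a colouring for the same purpose when $d=1$.

\begin{proof}
By~\eqref{e:crude} and~\eqref{e:union}, we may discard any set of $O(NY^{-1/2})$ integers. This covers the $n\le Y$, and those divisible by some $p^j>Y$ with $j\ge2$. Every other $n$ missing from $F^\sharp$ is $Y$-smooth. Multiply its exact prime power divisors, in decreasing order of the prime, until the product $v$ first exceeds $Y$. Then $n=vm$ with $Y<v\le Y^2$ and $P(m)<P^-(v)$. Let $\mathcal V_r$ be the set of possible $v$ with $\Omega(v)=r$. No integer has two such factorisations, so it suffices to treat
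\[ F_r(w)=\frac1{\sqrt N}\sum_{v\in\mathcal V_r}\ \sum_{P(m)<P^-(v)}f(v)f(m)w(vm)\qquad(2\le r\le2\log Y/\log2). \]
Here $m$ is $Y^{2/r}$-smooth. By~\eqref{e:smooth},
\[ \rho_r:=\frac1N\sum_{v\le Y^2}\Psi(N/v,Y^{2/r})\le\exp\Bigl(-\frac{rL}{5\log Y}\Bigr)\le\exp(-rL^{1/4}/5). \]
We may thus discard all $r>5(\log Y)^2/L$. The remaining $r$ satisfy $L^r=Y^{o(1)}$.

Colour each prime red with probability $1/L$, and blue otherwise. The probability that $v$ is entirely red and $m$ entirely blue is $L^{-\omega(v)}(1-1/L)^{\omega(m)}\gg L^{-r}$. Moreover,
\[ \one_{P(m)<P^-(v)}=\int_0^1\e\bigl(x(P^-(v)-P(m))\bigr)\sum_{1\le j\le Y}\e(-jx)\,dx . \]
Hence $F_r(w)$ is an integral, against a measure of total variation $O(L^{r+1})$ independent of $w$, of sums
\[ T(w)=\frac1{\sqrt N}\sum_{v\in\mathcal V_r\text{ red}}x_vf(v)\sum_{\substack{m\text{ blue}\\ P(m)\le Y^{2/r}}}y_mf(m)w(vm),\qquad|x_v|,|y_m|\le1 . \]
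Condition on $f$ at the blue primes, and apply Lemma~\ref{L:hyp} with exponent $2\lceil L\rceil$. As $|\cN|^{1/L}\ll1$ and $\tau_{2\lceil L\rceil}(v)\le(3L)^r$, we obtain
\[ \bigl\|\max_w|T(w)|\bigr\|_A^2\ll(3L)^r\Bigl\|\max_w\frac1N\sum_{Y<v\le Y^2}\Bigl|\sum_my_mf(m)w(vm)\Bigr|^2\Bigr\|_A . \]
The diagonal terms contribute at most $\rho_r$, and Lemma~\ref{L:form} and~\eqref{e:union} bound the rest. Therefore $\|\max_w|F_r(w)|\|_A\ll L^{3r}(\rho_r+Y^{-c})^{1/2}$, and the sum of this over the remaining $r$ is $O(L^{-A})$.
\end{proof}

\subsection{The Gaussian lower bound}\label{s:gauss}
\begin{proposition}\label{P:gauss}
For every $d$ and fixed $A\ge10$, with probability $1-O(L^{3-A})$ we have $M_d(N)^2\ge\sigma^2\kappa L-O(\log L)$.
\end{proposition}
\begin{proof}
The phases of height at most $Q$ form a set of measure $O(Q^{d+1}N^{-\kappa})$ in $(\R/\Z)^d$, and $g\mapsto g_a$ preserves measure. So we can greedily choose a set $\mathcal S$ of $N^\kappa L^{-O(A)}$ phases of height at least $R=N^{1/(2d+2)}$ such that, for distinct $g,h\in\mathcal S$, the exception in Lemma~\ref{L:form}(iii) never occurs for $(g,\pm h)$. We apply Section~\ref{s:mart} to the weights $\one_{[1,N]}\e(g)$, which we abbreviate to $g$.

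Let $\cG$ be the event that, for all $g,h\in\mathcal S$, each of
\[ \max_{p>Y}|G_p(g)|,\qquad\Bigl|\sum_{p>Y}G_p(g)\overline{G_p(h)}-\sigma^2\one_{g=h}\Bigr|,\qquad\iota\Bigl|\sum_{p>Y}G_p(g)G_p(h)\Bigr| \]
is at most $L^{-A}$. Lemma~\ref{L:hyp} gives $\|G_p(g)\|_{2k}^2\le(2L)^{2k}/Y$. By~\eqref{e:smooth}, the diagonal part of $\sum|G_p(g)|^2$ is $\sigma^2+O(\exp(-L^{1/4}/2))$. Hence Lemma~\ref{L:form}, \eqref{e:union} and Markov's inequality give $\p(\cG^c)\le Y^{-ck}\le R^{-ck_0}$.

Put $X_g=\Re F^\sharp(g)$. We claim that, for $g\ne h$ and complex $t,t'=O(\sqrt L)$,
\begin{equation}\label{e:mgf}
\E\one_\cG e^{tX_g+t'X_h}=e^{\sigma^2(t^2+t'^2)/4}+O\bigl(L^{2-A}e^{\sigma^2((\Re t)^2+(\Re t')^2)/4}\bigr).
\end{equation}
Let $\Delta_p=t\Re(f(p)G_p(g))+t'\Re(f(p)G_p(h))$. Replace $\Delta_p$ by $0$ from the first $p$ at which either $|G_p(g)|+|G_p(h)|>2L^{-A}$ or $\sum_{Y<p'\le p}(|G_{p'}(g)|^2+|G_{p'}(h)|^2)>3$. This rule is predictable, and changes nothing on $\cG$. Let
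\[ \psi_p=\log\E_{p-1}e^{\Delta_p}=\tfrac12\E_{p-1}\Delta_p^2+O(\E_{p-1}|\Delta_p|^3),\qquad Z=\exp\sum_p(\Delta_p-\psi_p). \]
Then $\E Z=1$. The stopping rule and Hoeffding's lemma give $\E|Z|^2\le N^{O_A(1)}$, so $\E\one_\cG Z=1+O(1/N)$ when $k_0$ is large. On $\cG$ we have $\sum\psi_p=\sigma^2(t^2+t'^2)/4+O(L^{2-A})$. This proves~\eqref{e:mgf} for real $t,t'$. The real case then bounds the error in the complex case.

Take $\lambda=\sigma\sqrt{\kappa L-C'\log L}$, with $C'$ large and fixed, and $t=2\lambda/\sigma^2$. Set
\[ Z_g=\one_\cG\exp\Bigl(tX_g-\frac{\sigma^2t^2}4-\frac{L(X_g-\lambda)^2}{\log L}\Bigr)\le L^{O(1)}e^{\lambda^2/\sigma^2}. \]
The function $\exp(-Lx^2/\log L)$ is the mean of $e^{iux}$, where $u$ is a centred Gaussian of variance $2L/\log L$. The range $|u|>2\sqrt{AL}$ has mass $O(L^{-A})$. So~\eqref{e:mgf} gives
\[ \E Z_g=m_0+O(L^{2-A}),\qquad\E Z_gZ_h\le m_0^2+O(L^{2-A})\quad(g\ne h), \]
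where $m_0=(1+\sigma^2L/\log L)^{-1/2}\ge L^{-1/2}$. Both estimates persist if we multiply each $Z_g$ by the indicator of $X_g\ge\lambda-AL^{-1/2}\log L$. By Chebyshev's inequality, the modified sum $\sum_gZ_g$ vanishes with probability
\[ \ll L^{3-A}+L^{O(1)}e^{\lambda^2/\sigma^2}/|\mathcal S|\ll L^{3-A}. \]
Otherwise some $X_g$ is at least $\lambda-AL^{-1/2}\log L$, and Lemma~\ref{L:mart} completes the proof.
\end{proof}

\subsection{Large values from characters}
\begin{proposition}\label{P:char}
Fix $\eps>0$ and $A\ge1$.
\begin{enumerate}
\item For fixed $\alpha\ge\beta/2$, we have $\p(M_d(N)\ge L^{\alpha-3\eps})\gg L^{-J(\alpha)}$.
\item There are $c>0$ and an event $\mathcal H$, depending on $N$ only through $\cL$, such that $\p(\mathcal H^c)\ll\cL^{-c}$ and $\p(\mathcal H,\ M_d(N)<L^{\beta/2-3\eps})\ll L^{-A}$.
\end{enumerate}
\end{proposition}

We deduce this from the following lemma. Put $\eta=\ell^2/\cL$ and $\mathcal T=\{1/\cL,2/\cL,\dots,1\}$.

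\begin{lemma}\label{L:large}
Fix $k\ge2$, $\nu\ge0$ and $0<\eps<1/2$. Let $\mathcal X$ consist of $\lceil\cL^\nu\rceil$ nonreal primitive characters of conductor $\cL^{O(1)}$, no two conjugate. For some fixed $c>0$,
\[ \p\Bigl(\max_{\chi\in\mathcal X,\,t\in\mathcal T}|\cF(\tfrac12+\eta+it,\chi)|\ge\cL^{k-\eps}\Bigr)\ge\frac{1-O(\cL^{-c})}{1+\cL^{k^2-1-\nu-c}} . \]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:char}, assuming Lemma~\ref{L:large}]
We may assume $\eps<1/2$. If $\alpha\le D-1$, take $k=D$ and $\nu=2D(D-1-\alpha)$. Otherwise take $k=1+\alpha$ and $\nu=0$. In both cases
\[ k-1-\nu/(2D)=\alpha,\qquad k^2-1-\nu=J(\alpha)\ge0 . \]
Let $\rho=\ell\cL^{\nu/(2D)}$. For $d=1$ we use the primitive characters to prime moduli in $(\rho^2,2\rho^2]$. For $d\ge2$ we use those to moduli $r^{d+1}$, with $r\in(\rho,2\rho]$ prime. There are $\gg\rho^{2D}/\log\rho\gg\ell\cL^\nu$ such characters. For fixed $K$ we can therefore select disjoint sets $\mathcal X_1,\dots,\mathcal X_K$ as in the lemma, with no two characters of their union conjugate.

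Each of these characters is a linear combination of functions $\e(g)$, with coefficients of total modulus $O(\rho)$. For $d=1$ this is the expansion by Gauss sums. For $d\ge2$ and $r>d+1$, the $r$-adic logarithm gives Postnikov's formula
\[ \chi(1+x)=\e\Bigl(\frac b{r^{d+1}}\sum_{j=1}^d(-1)^{j-1}\bar\jmath\,x^j\Bigr)\qquad(r\mid x), \]
where $b\in\Z$ and the bar denotes inversion modulo $r^{d+1}$. Apply this with $x=\bar an-1$ on each reduced class $n\equiv a\bmod r$, and detect the class with additive characters.

Let $S_\chi(x)=\sum_{n\le x}f(n)\chi(n)(1-n/x)$. Since the Fej\'er kernel is nonnegative with mass $1$, it follows that
\begin{equation}\label{e:transfer}
|S_\chi(N)|\ll\rho\sqrt N\,M_d(N).
\end{equation}

Put $x_0=N^{1/10}$. We have $\cF(s,\chi)=s(s+1)\int_1^\infty S_\chi(x)x^{-s-1}dx$, and $\E\int_{x_0}^\infty|S_\chi(x)|x^{-3/2-\eta}dx\le x_0^{-\eta}/\eta\le\cL e^{-\ell^2/20}$. So, outside an event whose probability is smaller than any fixed power of $1/L$, Cauchy--Schwarz gives
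\begin{equation}\label{e:cs}
|\cF(\tfrac12+\eta+it,\chi)|^2\ll1+L\int_1^{x_0}|S_\chi(x)|^2\frac{dx}{x^2}
\end{equation}
for all our $\chi$ and all $t\in\mathcal T$. Next, let $(\psi,\Pi)$ be $(\chi\overline{\chi'},S_\chi\overline{S_{\chi'}})$ or $(\chi\chi',S_\chi S_{\chi'})$. Orthogonality gives $\E|\Pi(x)|+x\E|\Pi'(x)|\ll x$. By partial summation and the Siegel--Walfisz theorem,
\begin{equation}\label{e:sw}
\sum_{N/x_0<p\le N}\psi(p)\Pi(N/p)=\one_{\psi\text{ principal}}\,N\int_1^{x_0}\frac{\Pi(x)\,dx}{x^2\log(N/x)}+\mathcal E,
\end{equation}
with $\E|\mathcal E|\ll Ne^{-c\sqrt L}$. Outside another such event, all these errors are at most $N$ in modulus. Note that $\psi$ is principal only for $(\psi,\Pi)=(\chi\overline\chi,|S_\chi|^2)$.

Let $\mathcal H$ be the event that the inequality in Lemma~\ref{L:large} is attained in each $\mathcal X_i$. Apart from the two exceptional events, \eqref{e:cs} and~\eqref{e:sw} show that $\mathcal H$ implies the following event $\mathcal H'$: all errors in~\eqref{e:sw} are at most $N$, and there are $\chi_i\in\mathcal X_i$ with
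\[ V_i:=\sum_{N/x_0<p\le N}|S_{\chi_i}(N/p)|^2\gg NL^{2k-2-2\eps}\qquad(1\le i\le K). \]
The event $\mathcal H'$ depends only on $(f(p))_{p\le x_0}$. Suppose that it holds, and condition on $(f(p))_{p\le N/x_0}$. Then $S_{\chi_i}(N)$ is a constant plus $\sum_{p>N/x_0}f(p)\chi_i(p)S_{\chi_i}(N/p)$. So $(V_i^{-1/2}\Re S_{\chi_i}(N))_{i\le K}$ is a constant vector plus a sum of independent centred vectors of length $O(N^{-2/5})$. By~\eqref{e:sw}, its covariance matrix is $\frac12\mathrm{Id}+o(1)$.

The Berry--Esseen theorem for convex sets~\cite{Ben} compares this vector with a Gaussian. The error is bounded by a constant times the sum of the third moments, which is $O(N^{-2/5})$. Hence some coordinate exceeds $L^{-\eps}$ in modulus, with conditional probability $1-O(L^{-\eps K})$. In that case~\eqref{e:transfer} gives $M_d(N)\ge L^{\alpha-3\eps}$.

Part (i) follows with $K=1$. Part (ii) follows with $\alpha=\beta/2$, so that $J(\alpha)=0$, and $K\ge A/\eps$.
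\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:large}]
Fix a small $\vartheta>0$, and put $z=\exp(\cL^\vartheta)$ and $j=(\nu+3)/\eps$. Lemma~\ref{L:euler} gives $\E|\cF_z(\frac12+\eta+it,\chi)|^{-2j}\ll\cL^{3j^2\vartheta}\le\cL$. So with probability $1-O(1/\cL)$, all these partial products have modulus at least $\cL^{-\eps/2}$. This event is independent of the variables
\[ U(\chi,t)=\sum_{p>z}\log|\cF^{(p)}(\tfrac12+\eta+it,\chi)|^2 . \]
Let $V(h)=\sum_{p>z}p^{-1-2\eta}\cos(h\log p)$ and $V=V(0)=(1-\vartheta)\ell-2\log\ell+O(1)$. For bounded real $k_1,k_2$, Lemma~\ref{L:euler} and the Siegel--Walfisz theorem give
\begin{equation}\label{e:two}
\E e^{k_1U(\chi,t)+k_2U(\chi',t')}=\exp\bigl((k_1^2+k_2^2)V+2k_1k_2\one_{\chi=\chi'}V(t-t')+O(1/\cL)\bigr).
\end{equation}
Put
\[ Z(\chi,t)=e^{kU(\chi,t)-k^2V}\one_{|U(\chi,t)-2kV|\le\vartheta\ell}\le\cL^{k^2-2\vartheta}. \]
Using~\eqref{e:two} with $k_1=k$ and $k_1=k\pm\vartheta/2$, and $k_2=0$, we get $\E Z(\chi,t)=1+O(\cL^{-\vartheta^2/4})$. If $\chi\ne\chi'$ then $\E Z(\chi,t)Z(\chi',t')\le1+O(1/\cL)$. If $\chi=\chi'$, we use $ZZ'\le\cL^{k^2-2\vartheta}\sqrt{ZZ'}$ to get
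\[ \E Z(\chi,t)Z(\chi,t')\ll\cL^{k^2-2\vartheta}\exp\bigl(-\tfrac12k^2(V-V(t-t'))\bigr). \]
For $0<|h|\le1$, the prime number theorem gives $V-V(h)\ge-\log(\eta\max\{1/|h|,\log z\})-O(1)$. Since $k\ge2$, the exponential is $\ll\min\{1,\eta^2/|t-t'|^2\}+(\eta\log z)^2$, whose sum over $t'\in\mathcal T$ is $O(\ell^2)$.

With $n=|\mathcal X|\cL$, the sum $\Sigma=\sum Z(\chi,t)$ therefore satisfies
\[ \E\Sigma=(1+O(\cL^{-\vartheta^2/4}))n,\qquad\E\Sigma^2\le(1+O(1/\cL))n^2+n\cL^{k^2-\vartheta}. \]
Now use $\p(\Sigma>0)\ge(\E\Sigma)^2/\E\Sigma^2$. If $\Sigma>0$ then some $e^{U(\chi,t)/2}$ is at least $\cL^{k-(k+1)\vartheta}\ge\cL^{k-\eps/2}$, and the lemma follows.
\end{proof}

\section{Upper Bound}
\subsection{Phases of large height}\label{s:minor}
\begin{proposition}\label{P:minor}
Let $A$, $C$, $R$ and $\cN$ be as in Section~\ref{s:mart}. Put $v(w)=\sigma^2|w|_2^2+L^{-A}$ and $\lambda(w)=\sqrt{v(w)\log(L^C|\cN|)}$. Then
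\[ \bigl\|\max_{w\in\cN}(|F(w)|-\lambda(w))_+\bigr\|_A\ll L^{-A}. \]
\end{proposition}
\begin{proof}
By Lemma~\ref{L:mart}, we may replace $F$ by $F^\sharp$. Let $\cG$ now be the event that
\[ \sum_{p>Y}|G_p(w)|^2+\iota\Bigl|\sum_{p>Y}G_p(w)^2\Bigr|\le v(w)-\tfrac12L^{-A}\qquad\text{for all }w\in\cN . \]
The diagonal part of the first sum is at most $\sigma^2|w|_2^2+O(N^{-1/2})$. Lemma~\ref{L:form} with $h=\pm g$, together with~\eqref{e:union}, gives $\p(\cG^c)\le Y^{-ck}$. Also $\|\max_w|F^\sharp(w)|\|_{2k}\le Y$ by~\eqref{e:crude}. By Cauchy--Schwarz, $\cG^c$ contributes at most $Y^{1-ck/(2A)}\le L^{-A}$ to the norm.

In both models, $\E\exp(\Re(f(p)u))\le\exp(\frac14(|u|^2+\iota\Re u^2))$ for all complex $u$. The exponential supermartingale inequality therefore gives
\[ \p\bigl(\cG,\ \Re(zF^\sharp(w))>x\bigr)\le\exp\Bigl(-\frac{x^2}{v(w)-\frac12L^{-A}}\Bigr)\qquad(|z|=1,\ x\ge0). \]
Using $\lceil L^A\rceil$ equally spaced values of $z$, we get $\p(\cG,\ |F^\sharp(w)|>x)\ll L^Ae^{-x^2/v(w)}$. Hence
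\[ \p\bigl(\cG,\ \max_w(|F^\sharp(w)|-\lambda(w))>x\bigr)\ll L^{A-C}e^{-x^2/2}. \]
Integrating in $x$ finishes the proof, since $C$ is large.
\end{proof}

\subsection{Conditional variance bound}
Fix $C$, and let $M^\flat=\max_{H(g)\le L^C}|F(\e(g))|$. In this section $R$ runs over the powers of $2$ in $[1,\cL^C]$, and $y$ runs over the numbers $\exp(2^i)$ with $\cL/\ell^2\le2^i<\cL$.

A \emph{cell} is a pair $\xi=(\chi,j)$, where $\chi$ is primitive of conductor at most $2R$, and $j$ is an integer with $|j|\le e^{\ell^2}$. It is \emph{special} if $f$ is Rademacher, $\chi$ is real and $j=0$. Put
\begin{gather*}
\Phi(\chi,t)=\frac{|\cF_y(\frac12+it,\chi)|^2}{\log y},\qquad X_\xi=\int_{j-1/2}^{j+1/2}\Phi(\chi,t)\,dt,\\
\gamma_R(\xi)=\min\bigl\{\gamma(\chi)(1+|j|)^{-2/(d+1)},R^{-1/(4d)}\bigr\},\qquad\Lambda_{R,y}=\max_\xi\gamma_R(\xi)X_\xi .
\end{gather*}
The variable $\Lambda=\max_{R,y}\Lambda_{R,y}$ depends on $N$ only through $\cL$.

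\begin{proposition}\label{P:major}
For fixed $k\ge1$ and $\eps>0$,
\[ \|M^\flat\|_{2k}\ll L^\eps+\sum_{R,y}R^\eps\|\Lambda_{R,y}\|_k^{1/2}\qquad\text{and}\qquad\bigl\|M^\flat(1+\Lambda)^{-1/2}\bigr\|_{2k}\ll L^\eps . \]
\end{proposition}

The first lemma below implies the proposition, and the second estimates $\Lambda_{R,y}$.

\begin{lemma}\label{L:var}
Fix $K\in\N$ and $\eps>0$. For each weight $w$ with height in $[R,2R)$, we can write $F(w)=F_0(w)+\sum_yF_y(w)$, where $\|F_0(w)\|_{2K}\ll1$ and
\[ \bigl(\E_y|F_y(w)|^{2K}\bigr)^{1/K}\ll R^\eps\Lambda_{R,y}+U_y(w). \]
Here $U_y(w)\ge1$ is determined by $(f(p))_{p\le y}$, and $\|U_y(w)\|_K\ll L^\eps$.
\end{lemma}

\begin{lemma}\label{L:cells}
Let $\Lambda''$ and $\Lambda'$ be the maxima of $\gamma_R(\xi)X_\xi$ over the special cells and the other cells respectively, an empty maximum being $0$. For fixed $k$ and $\eps>0$, we have $\E\Lambda''\ll R^\eps$ and
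\begin{align*}
\E(\Lambda')^k&\ll\ell^{O(\iota)}R^{\eps-(k-D)/(4d)}(\log y)^{(k-1)^2}&&(k\ge D),\\
\E(\Lambda'')^k&\ll R^{\eps-1/(4d)}(\log y)^{k(2k-3)}&&(k\ge2).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:major}, assuming Lemma~\ref{L:var}]
Among the phases with height in $[R,2R)$, choose a set $\cN_R$ of $(2R)^{O_d(1)}$ that approximates each of them to within $N^{-j}$ in the $j$-th coefficient, for every $j$. By partial summation,
\[ M^\flat\ll\sum_R\Bigl(\max_{g\in\cN_R}|F(\e(g))|+\int_0^1\max_{g\in\cN_R}|F(\one_{[1,xN]}\e(g))|\,dx\Bigr). \]
By Minkowski's inequality, it is enough to treat maxima over $(2R)^{O_d(1)}$ weights. Write $F_y(w)=(R^\eps\Lambda_{R,y}+U_y(w))^{1/2}\Gamma_y(w)$. If $K\ge k$ is large, Lemma~\ref{L:var} gives
\[ \bigl(\E_y\max_w|\Gamma_y(w)|^{2K}\bigr)^{1/(2K)}\ll R^\eps,\qquad\bigl\|\max_wU_y(w)\bigr\|_K+\bigl\|\max_w|F_0(w)|\bigr\|_{2K}\ll(RL)^\eps . \]
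The first claim follows on applying $\E_y$, summing over $R$ and $y$, and decreasing $\eps$. The second follows in the same way from $|F_y(w)|(1+\Lambda)^{-1/2}\ll R^\eps U_y(w)^{1/2}|\Gamma_y(w)|$.
\end{proof}

Both lemmas use the classical upper bound for $L$-functions near the $1$-line. If $\psi$ has modulus $\cL^{O(1)}$ and $|t|\le3e^{\ell^2}$, then
\begin{equation}\label{e:L1}
\exp\Bigl(\Re\sum_{p\le y}\frac{\psi(p)}{p^{1+it}}\Bigr)\asymp\Bigl|L\Bigl(1+\frac1{\log y}+it,\psi\Bigr)\Bigr|\ll\ell^{O(1)},
\end{equation}
unless $\psi$ is principal and $|t|<1$.

\begin{proof}[Proof of Lemma~\ref{L:var}]
Let $w=\one_I\e(g)$, and let $q$ attain the minimum defining $H(g)$. Then
\[ w(n)=\e(u(n)/q)W(n/N),\qquad W(x)=\one_I(Nx)\e(B(x)), \]
where $u\in\Z[x]$ and $B(x)=\sum_{j\le d}b_jx^j$ have no constant term. By minimality, $q$ and the coefficients of $u$ have no common factor. With $|B|=\max|b_j|$, we have $q(1+|B|)\asymp R$. Below, $\eps$ may change from line to line.

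\emph{Passing to Euler products.} Put $\delta=e^{-\ell^2}$ and $w^*(n)=\e(u(n)/q)\,\delta^{-1}\int_0^\delta W(ne^v/N)\,dv$, so that $|w-w^*|_2^2\ll\delta$. Let $F_y(w)$ be the part of $F(w^*)$ with $y<P(n)\le y^2$. By~\eqref{e:smooth}, the integers belonging to no such part number $O(Ne^{-\ell^2/8})$. So $\|F_0(w)\|_{2K}\ll1$ by~\eqref{e:crude}.

In $F_y(w)$ write $n=ab$, where $P(a)\le y$ and $b>1$ is composed of primes in $(y,y^2]$. The function
\[ G(b,x)=\sum_{P(a)\le y}f(a)\e(u(ab)/q)W(ax/N) \]
depends on $b$ only modulo $q$. By Lemma~\ref{L:hyp} and Cauchy--Schwarz, followed by~\eqref{e:shiu},
\begin{align*}
\bigl(\E_y|F_y(w)|^{2K}\bigr)^{1/K}&\le\frac1{\delta N}\sum_b\tau_{2K}(b)\int_b^{be^\delta}|G(b,x)|^2\frac{dx}x\\
&\ll\frac1{N\varphi(q)\log y}\sum_{\substack{b\bmod q\\ (b,q)=1}}\int_0^\infty|G(b,x)|^2dx .
\end{align*}
For $\chi$ modulo $q$, and $h$ composed of primes dividing $q$, set
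\[ \widetilde W(s)=\int_0^1W(x)x^{s-1}dx,\qquad\mathcal S_h(\chi)=\frac1{\varphi(q)}\sum_{b\bmod q}\overline\chi(b)\e(u(hb)/q). \]
Writing $a=ha'$ with $(a',q)=1$, we find for $\Re s=1/2$ that
\[ \frac1{\varphi(q)}\sum_{b\bmod q}\overline\chi(b)\int_0^\infty G(b,x)x^{s-1}dx=N^s\widetilde W(s)\cF_y(s,\chi)\sum_h\frac{f(h)}{h^s}\mathcal S_h(\chi). \]
We have $\sum_hh^{-1/4}\ll q^\eps$. Replacing $\chi$ in $\cF_y$ by the primitive character $\chi^*$ inducing it costs a factor at most $4^{\omega(q)}$. Plancherel's theorem in $b$ and $x$ therefore gives
\begin{equation}\label{e:planch}
\bigl(\E_y|F_y(w)|^{2K}\bigr)^{1/K}\ll R^\eps\sum_{\chi\bmod q}\int_\R\mathfrak a(\chi,t)\Phi(\chi^*,t)\,dt,
\end{equation}
where $\mathfrak a(\chi,t)=|\widetilde W(\frac12+it)|^2\sum_hh^{-1/2}|\mathcal S_h(\chi)|^2$. It also gives $\sum_\chi\int\mathfrak a(\chi,t)\,dt\ll R^\eps$.

Integration by parts shows that $\widetilde W(\frac12+it)\ll R/|t|$, and Lemma~\ref{L:euler} that $\|\Phi(\chi^*,t)\|_K\le L^{O(1)}$. So the values of $t$ too large to lie in a cell contribute $O(1)$ to the $K$-norm of~\eqref{e:planch}.

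\emph{Bounding the coefficients.} We claim that
\begin{equation}\label{e:coef}
\mathfrak a(\chi,t)\ll R^\eps\gamma_R((\chi^*,j))\qquad(|t-j|\le1/2).
\end{equation}
The polynomial $u(hx)/q$ has exact denominator $q_h\ge q/h^d$. The sum $\mathcal S_h(\chi)$ vanishes unless the conductor of $\chi$ divides $q_h$. In that case, the Chinese remainder theorem and Exponential Sum Result~\ref{es:mixed} give
\[ |\mathcal S_h(\chi)|^2\ll q^\eps\gamma(q_h)\le q^\eps\min\{\gamma(\chi),q_h^{-1/(4d)}\}\le q^\eps h^{1/4}\min\{\gamma(\chi),q^{-1/(4d)}\}. \]
For $\widetilde W(\frac12+it)$, consider a range $X/2<x\le X$ with $X=2^{-i}$, and substitute $x=Xe^v$. The oscillating factor is a constant times $e^{i\phi(v)}$, where $\phi(v)=tv+2\pi\sum_jb_jX^je^{jv}$. The vector $(\phi',\dots,\phi^{(d+1)})$ is a fixed invertible linear image of $(t,b_1Xe^v,\dots,b_dX^de^{dv})$. Its entries are polynomials in $e^v$ of degree at most $d$. So the range splits into $O(1)$ intervals, on each of which $\phi'$ is monotone and one of these derivatives has modulus $\gg|t|+X^d|B|$. By van der Corput's lemma~\cite[Chapter VIII, \S1]{Ste}, the range contributes $O(X^{1/2}(1+|t|+X^d|B|)^{-1/(d+1)})$. Summing over $X$,
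\[ \widetilde W(\tfrac12+it)\ll\min\{(1+|t|)^{-1/(d+1)},(1+|B|)^{-1/(4d)}\}. \]
Since $q(1+|B|)\asymp R$, these bounds prove~\eqref{e:coef}.

\emph{Reducing to one cell.} Call two cells $(\chi,j)$ and $(\chi',j')$ \emph{linked} if $\chi'=\chi$ and $|j-j'|\le1$, or if $\chi'=\overline\chi$ and $|j+j'|\le1$. Each cell is linked to at most six cells, including itself. If $(\chi_i,t_i)$, $i\le K$, lie in pairwise unlinked cells, then Lemma~\ref{L:euler} with all $k_i=1$, together with~\eqref{e:L1}, gives
\begin{equation}\label{e:unlinked}
\E\prod_{i\le K}\Phi(\chi_i,t_i)\ll\ell^{O(1)} .
\end{equation}
Let $Z_\xi$ be the contribution of the cell $\xi$ to the sum of integrals in~\eqref{e:planch}, and let $Z=\sum Z_\xi$. Let $\Sigma$ be the sum of $Z_{\xi_1}\cdots Z_{\xi_K}$ over ordered $K$-tuples of pairwise unlinked cells. Suppose that $Z\ge12K\max Z_\xi$, and choose $\xi_1,\dots,\xi_K$ in turn. At each step the forbidden cells carry at most half of $Z$, so $\Sigma\ge(Z/2)^K$. In every case, then,
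\[ Z\le12K\max_\xi Z_\xi+2\Sigma^{1/K}. \]
The first term is $O(R^\eps\Lambda_{R,y})$ by~\eqref{e:coef}. By~\eqref{e:unlinked} and the bound for the total mass of $\mathfrak a$, the second has $K$-norm $O(R^\eps\ell^{O(1)})$. As $R\le\cL^C$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:cells}]
Let $k\ge2$ and $m=k-1$, and put $\Delta(t)=\min\{\log y,1/|t|\}$. Minkowski's inequality for the measure $\Phi(\chi,t)\,d\p$ gives
\[ \E X_\xi^k=\int\E\bigl[\Phi(\chi,t)X_\xi^m\bigr]dt\le\int\Bigl(\int\bigl(\E\,\Phi(\chi,t)\Phi(\chi,t')^m\bigr)^{1/m}dt'\Bigr)^mdt, \]
where both variables run over the cell. For a cell that is not special, Lemma~\ref{L:euler} and~\eqref{e:L1} give
\[ \E\,\Phi(\chi,t)\Phi(\chi,t')^m\ll\ell^{O(\iota)}(\log y)^{m^2-m}\Delta(t-t')^{2m}. \]
Here we restored the nonnegative terms $|Z|^2$ of Lemma~\ref{L:euler} at primes dividing the conductor. Since $\int\Delta^2\ll\log y$, we get $\E X_\xi^k\ll\ell^{O(\iota)}(\log y)^{(k-1)^2}$.

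For a special cell, the factor $\ell^{O(\iota)}$ is replaced by $R^\eps(\log y)^{m^2-m}\Delta(t+t')^{2m}$. One of $|t\pm t'|$ is at least $|t|$, so $\int\Delta(t-t')^2\Delta(t+t')^2dt'\ll\Delta(t)^2\log y$. Hence
\[ \E X_\xi^k\ll R^\eps(\log y)^{2m^2+m-1}=R^\eps(\log y)^{k(2k-3)} . \]

It remains to sum over cells. Because $D\ge2$ and $2D\ge d+2$, we have
\[ \sum_{i\ge1}p^i\gamma(p^i)^D\le p^{1-D}+\sum_{2\le i\le d+1}p^{i-2D}+\sum_{i>d+1}p^{-i/(d+1)}\ll\frac1p , \]
and $\sum_j(1+|j|)^{-2D/(d+1)}$ converges. Thus $\sum_\xi\gamma_R(\xi)^D\ll R^\eps$. There are at most two real primitive characters of any conductor $q$, and they have $\gamma(\chi)\ll1/q$. So the sum of $\gamma_R(\xi)$ over the special cells is also $O(R^\eps)$. The three claims follow, using $\gamma_R(\xi)\le R^{-1/(4d)}$ and $\E X_\xi\ll1$.
\end{proof}

\subsection{Completion of the proofs of Theorems~\ref{T:as}--\ref{T:mom}}
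Let $\mathcal D$ be the set of phases with $\lceil L\rceil N^j\theta_j\in\Z$ for every $j$. It has $O(L^dN^\kappa)$ elements, of which at most $(RL)^{O_d(1)}$ have height below $2R$. Bernstein's inequality in each $\theta_j$ shows that, for every interval $I$,
\begin{equation}\label{e:bern}
\max_g|F(\one_I\e(g))|\le(1+O(1/L))\max_{g\in\mathcal D}|F(\one_I\e(g))| .
\end{equation}
Given $A\ge10$, take $C$ as in Proposition~\ref{P:minor}, and apply that proposition to each dyadic range of heights above $L^C$. This gives
\begin{equation}\label{e:split}
M_d(N)\le\max\Bigl\{2M^\flat,\ \sqrt{\sigma^2\kappa L+O(\log L)}+\mathcal E\Bigr\},\qquad\|\mathcal E\|_A\ll L^{1-A}.
\end{equation}
By Proposition~\ref{P:major} and Markov's inequality, for fixed $\eps>0$,
\begin{equation}\label{e:ML}
\p\bigl((M^\flat)^2>L^\eps(1+\Lambda)\bigr)\ll L^{-A}.
\end{equation}
For fixed $\alpha\ge\beta/2$, apply Lemma~\ref{L:cells} to $\Lambda'$ with $k=\max\{D,1+\alpha\}$, and use the first moment of $\Lambda''$. This gives
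\begin{equation}\label{e:Ltail}
\p(\Lambda>\cL^{2\alpha})\le\cL^{-J(\alpha)+o(1)}+\iota\cL^{-2\alpha+o(1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:as}]
We first show that, for a large constant $C_1$,
\begin{equation}\label{e:incr}
\Bigl\|\max_{|I|\le NL^{-C_1}}\max_g|F(\one_I\e(g))|\Bigr\|_{10}\ll L^{-2}.
\end{equation}
Split $I$ into dyadic blocks, with at most two of each length $\delta N$, and apply~\eqref{e:bern} to each block. For a given $\delta\ll L^{-C_1}$ and range of heights $[R,2R)$, there are at most $(RL)^{O_d(1)}/\delta$ weights to consider. If $R\le1/\delta$, then~\eqref{e:crude} with a large fixed $k$ bounds the norm of their maximum by $L^{2k^2}\delta^{1/4-O_d(1/k)}\le L^{-4}$. If $R>1/\delta$, Proposition~\ref{P:minor} with $A=10$ bounds it by $O(L^{-4})$. There are $O(L^2)$ pairs $(\delta,R)$, so~\eqref{e:incr} follows.

Apply~\eqref{e:incr} at $N=2^i$, with the Borel--Cantelli lemma. We can then choose $O(i^{C_1})$ deterministic test points in each $[2^{i-1},2^i]$ so that, almost surely, $\sqrt N M_d(N)$ varies by $O(\sqrt N/L)$ between consecutive test points. Their ratios are $1+O(L^{-C_1})$, so it suffices to prove the theorem at the test points. We take $A=C_1+10$, so that probabilities $O(L^{3-A})$ are summable over them.

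Since $\cL$ runs over powers of $2$, \eqref{e:Ltail} shows that almost surely $\Lambda\le\cL^{\beta+\eps}$ for all large $\cL$. By~\eqref{e:ML}, almost surely $(M^\flat)^2\le L^{\beta+o(1)}$ at the test points. If $d\le3$ then $\beta<1$, and the theorem follows from~\eqref{e:split} and Proposition~\ref{P:gauss}. If $d\ge4$ then $\beta>1$, and~\eqref{e:split} gives the upper bound. The event $\mathcal H$ of Proposition~\ref{P:char}(ii) almost surely holds for all large $\cL$, so that proposition gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tail}]
The function $J$ is continuous, and $J(1/2)=1,1,\frac14$ for $d=1,2,3$. The lower bounds follow from Proposition~\ref{P:char}(i). The upper bounds follow from~\eqref{e:split}, \eqref{e:ML} and~\eqref{e:Ltail}, with $A$ large. In the Rademacher case, the last term of~\eqref{e:Ltail} is acceptable as $\alpha\to1/2$, because $J(1/2)\le1$.
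\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mom}]
Let $k\ge1$, and insert Lemma~\ref{L:cells} into the first bound of Proposition~\ref{P:major}. For $k\le D$ we use $\|\Lambda'\|_k\le\|\Lambda'\|_D\le L^{\beta+o(1)}$. For $k>D$, the sums over $R$ and $y$ arising from $\Lambda'$ are geometric. The same holds for $\Lambda''$ when $k\ge2$. The factor $\ell^{O(\iota)}$ is harmless, since $k(2k-3)>(k-1)^2$ for $k\ge2$. Finally, for $1\le k<2$, H\"older's inequality gives $\E(\Lambda'')^k\le L^{2k-2+o(1)}$. Altogether,
\[ \E(M^\flat)^{2k}\ll L^{\beta k+o(1)}+L^{\mu(k)}+\iota\one_{k<2}L^{2k-2+o(1)}, \]
and the last term is $o(L^k)$. Together with~\eqref{e:split}, this gives all the upper bounds, the case $k<1$ following by H\"older's inequality. The lower bounds follow from Theorem~\ref{T:as} and~\eqref{e:harper}.

Now let $d\le3$. The stated ranges for the asymptotic are exactly those where $\mu(k)<k$. There $\E(M^\flat)^{2k}=o(L^k)$, so~\eqref{e:split} and Proposition~\ref{P:gauss} give $\E M_d(N)^{2k}\sim(\sigma^2\kappa L)^k$. If $\mu(k)>k$, the moment has larger order. Suppose, finally, that the asymptotic held with $\mu(k)=k$. By Theorem~\ref{T:as}, the variables $M_d(N)^{2k}/L^k$ would be uniformly integrable, and hence so would the smaller variables $|F(1)|^{2k}/L^k$. These tend to $0$ in probability, because $\E|F(1)|^2\le1$. We would get $\E|F(1)|^{2k}=o(L^k)$, contradicting~\eqref{e:harper}.
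\end{proof}

\begin{thebibliography}{BNR}
\bibitem[AOR]{AOR} L.-P. Arguin, F. Ouimet and M. Radziwi{\l}{\l}, \emph{Moments of the Riemann zeta function on short intervals of the critical line}, Ann. Probab. 49 (2021).
\bibitem[BNR]{BNR} J. Benatar, A. Nishry and B. Rodgers, \emph{Moments of polynomials with random multiplicative coefficients}, Mathematika 68 (2022), 191--216.
\bibitem[Ben]{Ben} V. Bentkus, \emph{A Lyapunov-type bound in $\R^d$}, Theory Probab. Appl. 49 (2005), 311--323.
\bibitem[CZ]{CZ} T. Cochrane and Z. Zheng, \emph{Pure and mixed exponential sums}, Acta Arith. 91 (1999), 249--278.
\bibitem[GT]{GT} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012), 465--540.
\bibitem[Hal]{Hal} G. Hal\'asz, \emph{On a result of Salem and Zygmund concerning random polynomials}, Studia Sci. Math. Hungar. 8 (1973), 369--377.
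\bibitem[Har]{Har} S. Hardy, \emph{Bounds for exponential sums with random multiplicative coefficients}, arXiv:2401.16256.
\bibitem[H1]{H1} A. J. Harper, \emph{On the limit distributions of some sums of a random multiplicative function}, J. Reine Angew. Math. 678 (2013), 95--124.
\bibitem[H2]{H2} A. J. Harper, \emph{Moments of random multiplicative functions, II: High moments}, Algebra Number Theory 13 (2019), 2277--2321.
\bibitem[MS]{MS} K. Matom\"aki and X. Shao, \emph{Discorrelation between primes in short intervals and polynomial phases}, arXiv:1902.04708.
\bibitem[SZ]{SZ} R. Salem and A. Zygmund, \emph{Some properties of trigonometric series whose terms have random signs}, Acta Math. 91 (1954), 245--301.
\bibitem[Shi]{Shi} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. 313 (1980), 161--170.
\bibitem[Ste]{Ste} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
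\bibitem[Ten]{Ten} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., American Mathematical Society, 2015.
\bibitem[Wan]{Wan} X. Wang, \emph{Moments of random multiplicative functions with polynomial coefficients}, arXiv:2609.35187.
\bibitem[ZZ]{ZZ} R. Zhu and T. Zhang, \emph{Extremes of exponential sums with random multiplicative coefficients}, arXiv:2612.48421.
\end{thebibliography}
\end{document}
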